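\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Lot}{\mathrm{Lot}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\eps}{\epsilon}

\title{Simple versus Optimal Multi-Good Mechanisms\\ under Adverse Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist who sells independent goods to an additive buyer can earn a constant fraction of the optimal revenue by selling the goods separately or as one bundle. We ask whether a guarantee of this kind survives adverse selection, where the seller's own value for a good depends on what the buyer knows about it. The answer has two parts. At the true costs, no guarantee survives. For every level of linear adverse selection, however mild, and every bound on the menu size, there are two independent goods for which all menus of that size earn an arbitrarily small fraction of the optimal profit. In particular, a market maker's gain from bundling two assets is unbounded. Once the costs are reduced by a constant factor, the guarantee returns. For any number of independent goods, and any costs that lie between zero and the buyer's values, separate prices or a single lottery earn at least $1/18$ of the optimal profit when their costs are divided by $25$. For these two classes of mechanisms, a reduction by a constant factor is necessary.
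\end{abstract}

\section{Introduction}

\subsection{Bundling and Adverse Selection}

A dealer who quotes prices to a better-informed customer learns something from being traded with. The more the customer is willing to pay for an asset, the more the asset is probably worth, and the more it costs the dealer to part with it. An insurer is in the same position, since the customers who value coverage most tend to be the most expensive to cover. With a single good, this adverse selection changes the optimal price but not the form of the optimal mechanism. A seller should post a price \cite{myerson,samuelson}, and a market maker should post a bid and an ask \cite{mmr}.

With several goods, optimal mechanisms are complicated even without adverse selection, and they can require a continuum of lotteries \cite{ddt}. What keeps this problem manageable is that simple mechanisms are approximately optimal when the goods are independent. Selling two goods separately earns half of the optimal revenue \cite{hn17}. For any number of goods, the better of selling separately and selling the grand bundle earns a sixth \cite{bilw}.

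Curry, Fan, and Parkes \cite{cfp} introduced the multi-good problem for a market maker facing adverse selection, and asked how much of the space of mechanisms such a market maker needs. They found optimal mechanisms that bundle, and that earn up to $11.4\%$ more than a separate market for each good. This leaves the worst case open: with independent goods, is the gain from complexity bounded by a constant, as it is without adverse selection? This paper answers that question. We begin with a small example.

\subsection{A Two-Good Example and an Overview of the Results}
\label{subsec:overview}

Suppose that delivering a good costs the seller a fraction $\kappa$ of the buyer's value for it. If that value has a Pareto distribution with index close to $1$, then at any price the seller collects only a tiny share of the value she delivers, and so she loses money. Now let such a Pareto value occur with very small probability and at a very large scale. A buyer with this value takes the largest quantity of the good that the menu offers to ordinary buyers. The heavy tail therefore acts as a \emph{capacity cost}, that is, a charge proportional to the largest quantity on offer.

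Take two independent goods with values uniform on $\{0,1,2\}$, an example from \cite{hn17}. Selling separately and bundling each earn $4/3$. Offering either good at price $2$ and both at price $3$ earns $13/9$. Let $\kappa$ be small, and attach to each good a tail with capacity cost $2/3$. The first two mechanisms now earn essentially nothing, while the third earns about $1/9$. A gap of $8\%$ has become an unbounded one. Our first result shows that this happens for every $\kappa$ and for every class of bounded menus.

\begin{inftheorem}
For every $\kappa\in(0,1)$ and every $M$, menus with $M$ options guarantee no positive fraction of the optimal profit, even for two independent goods with values in $[0,1]$.
\end{inftheorem}

In the example, the simple mechanisms would have been profitable if their costs had been a little lower. Our second result shows that a constant-factor reduction always suffices, whatever the number of goods and the shape of the costs.

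\begin{inftheorem}
Suppose that the goods are independent and that the cost of each good is a function of the buyer's value for it, lying between zero and that value. With costs divided by $25$, separate prices or a single lottery earn at least $1/18$ of the optimal profit at the true costs.
\end{inftheorem}

These statements are made precise in Theorems~\ref{thm:lower} and~\ref{thm:upper}. Proposition~\ref{prop:slack} shows that the divisor $25$ cannot be replaced by any number below $13/12$. We have not optimized the constants.

The second result does not follow from the known revenue guarantees. Those guarantees compare a mechanism with simple ones that may serve entirely different buyers, at an arbitrarily higher cost. Our proof builds the simple mechanisms from the given mechanism's own allocation rule, so that their costs can be charged to its cost. The main step is a convexity inequality (Lemma~\ref{lem:convex}). It bounds the payment of a buyer with several large values by his payment in a one-good mechanism with reduced prices and an entry fee.

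\subsection{Related Work}

\paragraph{Simple versus optimal mechanisms.}
Our positive result extends the line of work of Hart and Nisan \cite{hn17}, Li and Yao \cite{liyao}, and Babaioff, Immorlica, Lucier, and Weinberg \cite{bilw}. Cai, Devanur, and Weinberg \cite{cdw} later gave a proof by duality. The split of each distribution into a core and a tail, the variance argument for the core, and the idea of charging the other goods to an entry fee on the most valuable one all come from these papers. Babaioff, Gonczarowski, and Nisan \cite{bgn} show that, for independent goods, a menu whose size depends only on $\eps$ and the number of goods earns a $1-\eps$ fraction of the optimal revenue. Unbounded gaps for finite menus were known for correlated values \cite{bckw,hn19}. Theorem~\ref{thm:lower} shows that adverse selection produces them without correlation.

\paragraph{Costs and supply constraints.}
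Ma and Simchi-Levi \cite{msl} study bundling with fixed production costs. Cai and Zhao \cite{caizhao} approximate the optimal profit when the seller's costs are random but independent of the buyers' values. Chawla and Miller \cite{chawlamiller} approximate the optimal revenue subject to a bound on the probability of selling each good. In none of these models does the cost of a sale depend on the buyer's value. Comparing a simple policy with an optimum that has fewer resources is the method of resource augmentation \cite{kp}.

\paragraph{Adverse selection and market making.}
That adverse selection can close a market goes back to Akerlof \cite{akerlof}, and Hendren \cite{hendren} relates this to thick upper tails. Our objective is the one that Milionis, Moallemi, and Roughgarden \cite{mmr} formulated for one asset and Curry, Fan, and Parkes \cite{cfp} extended to several. The closest earlier work is the latter paper, which proves a strong duality theorem and solves particular instances. The instance in Section~\ref{subsec:instance} has a curved no-trade boundary, like the revenue examples of Daskalakis, Deckelbaum, and Tzamos \cite{ddt}.

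\section{Selling under adverse selection}
\label{sec:model}

A seller has one unit of each of $n$ goods. An additive, risk-neutral buyer has private values $v=(v_1,\dots,v_n)\in\R_+^n$, drawn from a known distribution $\calD$. We write $|v|=\sum_i v_i$, and $e_i$ for the $i$th unit vector. Delivering good $i$ costs the seller $c_i(v_i)$ per unit. All functions below are measurable.

\begin{assumption}
\label{ass:model}
The values are independent and have finite means, and $0\le c_i(t)\le t$ for all $i$ and $t\ge0$.
\end{assumption}

\paragraph{Example: linear adverse selection.}
The basic case is $c_i(t)=\kappa t$ with $\kappa\in(0,1)$. It describes a seller who moves her own estimate of each good a fraction $\kappa$ of the way from her prior, normalized to zero, toward the buyer's estimate. This is the linear update rule of \cite{mmr,cfp}, whose parameter is $\lambda=1-\kappa$.

\subsection{Incentive-compatible mechanisms}

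\begin{definition}
A \emph{mechanism} is an allocation rule $x:\R_+^n\to[0,1]^n$ and a payment rule $P:\R_+^n\to\R$ such that the utility $u(v)=v\cdot x(v)-P(v)$ satisfies $u(v)\ge0$ and $u(v)\ge v\cdot x(z)-P(z)$ for all $v,z$. Its \emph{size} is the number of distinct outcomes $(x(v),P(v))$. Its \emph{profit} is $\E[P(v)-\sum_i c_i(v_i)x_i(v)]$.
\end{definition}

The utility $u$ is convex and nondecreasing, and $x(v)$ is a subgradient of $u$ at $v$. In particular, $x_i$ is nondecreasing in $v_i$. Adding $u(0)$ to every payment yields a mechanism of the same size and no smaller profit. We therefore assume that $u(0)=0$, which gives
\begin{equation}
\label{eq:range}
0\le P(v)\le v\cdot x(v)\le|v|.
\end{equation}

Let $\OPT(c)$ be the supremum of the profit over all mechanisms. Let $\Sep(c)$ be the supremum over \emph{separate prices}, which post one price in $[0,\infty]$ for each good. Let $\Lot(c)$ be the supremum over \emph{single lotteries}, which offer one vector $a\in[0,1]^n$ at one price. An indifferent buyer purchases.

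For a nondecreasing $y:\R_+\to[0,1]$, Myerson's payment rule \cite{myerson} is
\[
\pay_y(t)=t\,y(t)-\int_0^t y(s)\,ds .
\]
An \emph{up-set} is a set of the form $[p,\infty)$ or $(p,\infty)$, possibly empty. The next lemma is the known optimality of a posted price for one good \cite{myerson,samuelson,mmr}.

\begin{lemma}[One good]
\label{lem:one}
Let $Y\ge0$ have finite mean, let $0\le g(t)\le t$, and let $y:\R_+\to[0,1]$ be nondecreasing. Then
\[
\E[\pay_y(Y)-g(Y)y(Y)]\le\sup_{p\in[0,\infty]}\E\big[(p-g(Y))\bone_{Y\ge p}\big],
\]
where $p=\infty$ contributes $0$.
\end{lemma}
\begin{proof}
The left side is linear in $y$, and $y=\int_0^1\bone_{y>z}\,dz$. It therefore suffices to consider the indicator of an up-set $I$ with infimum $p$. Its payment rule is $p\bone_I$. Adding the point $p$ to $I$ does not lower the profit, because $g(p)\le p$.
\end{proof}

\subsection{Symmetric two-sided markets}

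A market maker also buys. In the model of \cite{cfp}, with values and payments measured relative to the market maker's prior, the values lie in $\R^n$ and the allocations in $[-1,1]^n$. Call such a market \emph{symmetric} if the $v_i$ are independent, each $v_i$ has the same law as $-v_i$, and each $c_i$ is odd. Its \emph{one-sided version} has values $|v_i|$ and the same cost functions.

\begin{proposition}
\label{prop:twosided}
Every mechanism for the one-sided version yields a mechanism for the symmetric market with the same profit. Every mechanism of size $M$ for the symmetric market (where $M$ may be infinite) yields one of size at most $M^{2^n}$ for the one-sided version with the same profit.
\end{proposition}
\begin{proof}
For the first claim, run the mechanism on the absolute values and let the trader choose the direction of trade in each good. For the second, average the mechanisms $v\mapsto(\sigma x(\sigma v),P(\sigma v))$ over all $2^n$ diagonal sign matrices $\sigma$. By symmetry the profit is unchanged. The averaged $x_i$ is odd and nondecreasing in $v_i$, so it is nonnegative on $\R_+^n$. The averaged mechanism earns the same amount at $v$ as at $(|v_1|,\dots,|v_n|)$, so its restriction to $\R_+^n$ is the required mechanism.
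\end{proof}

\section{Approximately optimal profit via cost reduction}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
Under Assumption~\ref{ass:model},
\[
\OPT(c)\le 15\,\Sep(c/25)+3\,\Lot(c/25)\le18\max\{\Sep(c/25),\Lot(c/25)\}.
\]
\end{theorem}

Throughout this section, $\eta=1/25$ and
\[
S_i=\sup_{p\in[0,\infty]}\E\big[(p-\eta c_i(v_i))\bone_{v_i\ge p}\big],\qquad
S=\sum_iS_i=\Sep(\eta c),\qquad B=\Lot(\eta c).
\]

\subsection{The cost of a price cut}

For a nondecreasing $y:\R_+\to[0,1]$, define
\[
J_i(y)=S_i+\eta\,\E[c_i(v_i)y(v_i)].
\]
This quantity is monotone in $y$, and Lemma~\ref{lem:one} gives
\begin{equation}
\label{eq:J}
\E[\pay_y(v_i)]\le J_i(y).
\end{equation}
Halving all prices replaces $y(t)$ by $y(2t)$. This may attract many new buyers, but the cost of serving them is bounded by the revenue that they bring.

\begin{lemma}[Price cuts]
\label{lem:cut}
Let $z(t)=y(2t)$. Then $J_i(z)\le rJ_i(y)$, where $r=1/(1-2\eta)=25/23$.
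\end{lemma}
\begin{proof}
We have
\[
\pay_z(t)=\int_0^t(z(t)-z(s))\,ds\ge\frac t2\big(z(t)-z(t/2)\big)=\frac t2\big(z(t)-y(t)\big).
\]
Since $c_i(t)\le t$ and $z\ge y$, it follows that $c_i(t)z(t)\le c_i(t)y(t)+2\pay_z(t)$. Taking expectations and applying \eqref{eq:J} gives $J_i(z)\le J_i(y)+2\eta J_i(z)$.
\end{proof}

\subsection{The core, the tail, and a single lottery}

Fix a mechanism $(x,P)$. Define its interim allocations and its costs by
\[
X_i(t)=\E[x_i(t,v_{-i})],\qquad K_i=\E[c_i(v_i)X_i(v_i)],\qquad K=\sum_iK_i.
\]
Each $X_i$ is nondecreasing, and the profit is $\E[P]-K$. Put
\[
J=\sum_iJ_i(X_i)=S+\eta K,
\]
and fix any $\tau>2J$. The \emph{tail} of good $i$ is the up-set
\[
A_i=\{t:\ tX_i(t)>\tau\},
\]
and the \emph{core} is its complement. Let $t_i=\inf A_i\ge\tau$ and $a_i=\tau/t_i\in[0,1]$. If $A_i$ is empty, then $X_i\equiv0$ and we set $a_i=0$.

\begin{lemma}
\label{lem:split}
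For $t\in A_i$ we have $X_i(t)\ge a_i$. For $t\notin A_i$ we have $X_i(t)\le a_i$ and $a_it\le\tau$. Moreover,
\[
\sum_i\Pr[v_i\in A_i]\le\frac12
\qquad\text{and}\qquad
\sum_{i:A_i\ne\emptyset} t_i\,\E\big[X_i(v_i)\bone_{v_i\in A_i}\big]\le J.
\]
\end{lemma}
\begin{proof}
We may assume that $A_i$ is nonempty. If $t\in A_i$, then $X_i(t)\ge X_i(s)>\tau/s$ for every $s\in A_i$ with $s\le t$. If $t\notin A_i$, then $t\le t_i$, and $X_i(t)\le X_i(s)\le\tau/s$ for every positive $s\notin A_i$ with $s\ge t$. In both cases $s$ can be taken arbitrarily close to $t_i$, which proves the pointwise claims.

The rule $y=X_i\bone_{A_i}$ satisfies $\pay_y(t)\ge t_iy(t)$ and $y\le X_i$. By \eqref{eq:J},
\[
\tau\Pr[v_i\in A_i]\le t_i\,\E\big[X_i(v_i)\bone_{v_i\in A_i}\big]\le J_i(X_i).
\]
Now sum over $i$ and use $\tau>2J$.
\end{proof}

The value that the mechanism delivers in the core is covered by a single lottery.

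\begin{lemma}[The core]
\label{lem:core}
$\displaystyle\sum_i\E\big[v_ix_i(v)\bone_{v_i\notin A_i}\big]\le\frac{B+2\tau+\eta K}{1/2-\eta}$.
\end{lemma}
\begin{proof}
Let $Z=\sum_ia_iv_i\bone_{v_i\notin A_i}$ and $\mu=\E[Z]$. By independence and Lemma~\ref{lem:split}, the left side is at most $\mu$, and we may assume that $\mu>0$. The summands of $Z$ are independent and lie in $[0,\tau]$, so $\mathrm{Var}(Z)\le\tau\mu$.

Offer the lottery $a=(a_1,\dots,a_n)$ at price $\mu/2$. It sells whenever $Z\ge\mu/2$. By Chebyshev's inequality, its revenue is at least $(\mu/2)(1-4\tau/\mu)=\mu/2-2\tau$. Its true cost is at most $\sum_i\E[a_ic_i(v_i)]\le\mu+K$, where we use $c_i(t)\le t$ in the core and $a_i\le X_i(t)$ in the tail. Hence $B\ge\mu/2-2\tau-\eta(\mu+K)$.
\end{proof}

\subsection{Reduction of the tail to one good}

Let $T=\{i:v_i\in A_i\}$ be the random set of goods in the tail. Independently of $v$, draw a vector $v'$ with independent coordinates, where $v_i'$ has the law of $v_i$ conditioned on $v_i\notin A_i$. Define
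\[
w_i=\begin{cases}v_i',&i\in T,\\ v_i,&i\notin T,\end{cases}
\qquad\qquad d=v-w.
\]
Then $w$ has the law of $v'$ and is independent of $T$. The vector $d$ is nonnegative and vanishes outside $T$. Setting
\[
Q=d\cdot x(v)-\big(u(v)-u(w)\big),
\]
we obtain
\begin{equation}
\label{eq:decomp}
P(v)=w\cdot x(v)+Q-u(w)\le\sum_{i\notin T}v_ix_i(v)+\sum_{i\in T}t_ix_i(v)+Q.
\end{equation}
Lemmas~\ref{lem:core} and~\ref{lem:split} bound the expectations of the two sums. It remains to bound $Q$, which is zero when $T$ is empty.

Suppose that $m=|T|\ge1$, and let $\theta=2m$. For $i\in T$ and $s\ge0$, define
\[
h_i(s)=\frac{u(w+\theta se_i)-u(w)}{\theta},\qquad y_i(s)=x_i(w+\theta se_i).
\]
Thus $y_i$ is nondecreasing and $h_i(s)=\int_0^sy_i$. These are the allocation and the utility of a one-good mechanism, obtained by restricting to a line through $w$ and dividing the prices by $\theta$. Write
\[
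H_i=h_i(d_i),\qquad \pi_i=d_iy_i(d_i)-H_i\ge0,\qquad F_i=\max_{j\in T\setminus\{i\}}H_j,
\]
with $F_i=0$ if $m=1$.

\begin{lemma}
\label{lem:convex}
If $k\in T$ maximizes $H_k$, then $Q\le(4m-2)(\pi_k+F_k)$.
\end{lemma}
\begin{proof}
For $i\in T$, the subgradient inequality at $v$ gives
\[
u(w+\theta d_ie_i)\ge u(v)+x(v)\cdot(\theta d_ie_i-d)=u(w)-Q+\theta d_ix_i(v).
\]
That is, $d_ix_i(v)\le H_i+Q/\theta$. Summing over $T$,
\begin{equation}
\label{eq:first}
d\cdot x(v)\le H_k+(m-1)F_k+Q/2.
\end{equation}
Next, the monotonicity of $u$ and the subgradient inequality at $w+\theta d_ke_k$ give
\begin{equation}
\label{eq:second}
u(v)-u(w)\ge u(w+d_ke_k)-u(w)\ge\theta H_k-(\theta-1)d_ky_k(d_k)=H_k-(\theta-1)\pi_k.
\end{equation}
Subtracting \eqref{eq:second} from \eqref{eq:first} yields $Q/2\le(m-1)F_k+(2m-1)\pi_k$.
\end{proof}

The quantity $\pi_k+F_k$ is a payment for good $k$ alone, with an entry fee of $F_k$. It can therefore be bounded by the one-good estimates.

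\begin{lemma}[The tail]
\label{lem:tail}
$\E[Q]\le5(S+2\eta K)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:convex}, $Q\le\sum_kQ_k$, where
\[
Q_k=\begin{cases}(4m-2)(\pi_k+F_k),&\text{if }k\in T\text{ and }H_k\ge F_k,\\0,&\text{otherwise.}\end{cases}
\]
Fix $k$, let $N=|T\setminus\{k\}|$, and condition on $v_{-k}$ and $v'$. On the event $v_k\in A_k$, the quantities $m=N+1$, $w$, and $F_k$ and the functions $h_k$ and $y_k$ do not depend on $v_k$. We give them these fixed values. Consider the up-set
\[
I=\{t\in A_k:\ h_k(t-w_k)\ge F_k\},
\]
and the nondecreasing rule $z$ that equals $y_k(t-w_k)$ on $I$ and $0$ elsewhere. If $I$ is nonempty, let $t_0=\inf I$. By continuity, $h_k(t_0-w_k)\ge F_k$. For $v_k\in I$ we therefore have
\[
\pay_z(v_k)=v_ky_k(d_k)-h_k(d_k)+h_k(t_0-w_k)\ge\pi_k+F_k.
\]
Thus $Q_k\le(4N+2)\pay_z(v_k)$ in every case.

Since $w_k+\theta(t-w_k)\le\theta t\le2^mt$, we have $z(t)\le x_k(2^mt,w_{-k})$. By \eqref{eq:J} and $m$ applications of Lemma~\ref{lem:cut},
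\begin{equation}
\label{eq:cond}
\E[Q_k\mid v_{-k},v']\le(4N+2)\,r^{N+1}\,J_k\big(x_k(\cdot,w_{-k})\big).
\end{equation}

The vector $w_{-k}$ is independent of $N$. It has the law of $v_{-k}$ conditioned on an event of probability at least $1/2$, by Lemma~\ref{lem:split}. Hence
\[
\E\big[J_k(x_k(\cdot,w_{-k}))\big]\le S_k+2\eta K_k.
\]
Finally, $N$ is a sum of independent indicators with total mean at most $1/2$. So $\E[r^N]\le e^{(r-1)/2}$ and $\E[Nr^N]\le(r/2)e^{(r-1)/2}$, which give
\[
\E\big[(4N+2)r^{N+1}\big]\le r(2r+2)e^{(r-1)/2}<5.
\]
Taking expectations in \eqref{eq:cond} and summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take expectations in \eqref{eq:decomp}, apply Lemmas~\ref{lem:split}, \ref{lem:core}, and~\ref{lem:tail}, and let $\tau$ decrease to $2J=2S+2\eta K$. We obtain
\[
\E[P]\le\frac{50}{23}(B+4S+5\eta K)+(S+\eta K)+5(S+2\eta K)\le3B+15S+22\eta K.
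\]
Since $22\eta<1$, the profit $\E[P]-K$ is at most $3B+15S$.
\end{proof}

By Proposition~\ref{prop:twosided}, the theorem also holds for symmetric two-sided markets whose one-sided version satisfies Assumption~\ref{ass:model}. Separate prices become separate bid-ask spreads. The single lottery becomes a fee for the right to trade $a_i$ units of each good $i$, in either direction, at the prior price.

\section{The linear case: no approximation at the true costs}
\label{sec:lower}

We now show that the cost reduction in Theorem~\ref{thm:upper} cannot be dropped, even for two goods and linear costs. Write
\[
\Pi_\kappa(\calD)=\E_{v\sim\calD}[P(v)-\kappa\,v\cdot x(v)]
\]
for the profit of a given mechanism when $c_i(t)=\kappa t$. By \eqref{eq:range}, the integrand lies between $-\kappa|v|$ and $|v|$.

\subsection{Heavy tails as capacity costs}

\begin{lemma}
\label{lem:capacity}
Let $\calD$ be a product distribution with finite means, and let $\kappa_0\in(0,1)$, $T_1,\dots,T_n\ge0$, and $L,\delta>0$. There is a product distribution $\calD'$ with bounded support such that every mechanism satisfies
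\begin{align}
\Pi_\kappa(\calD')&\ge\Pi_\kappa(\calD)-\kappa\sum_iT_i-\delta\qquad\text{for all }\kappa\in[0,1],\label{eq:caplow}\\
\Pi_{\kappa_0}(\calD')&\le\Pi_{\kappa_0}(\calD)-\kappa_0\sum_iT_i\bar x_i+\delta,\label{eq:capup}
\end{align}
where $\bar x_i=\sup\{x_i(v):|v|\le L\}$. If the marginals of $\calD$ are identical and the $T_i$ are equal, then the marginals of $\calD'$ are identical.
\end{lemma}
\begin{proof}
Choose $\gamma\in(0,\kappa_0)$ with $\gamma\sum_iT_i\le\delta/3$. For a small $\xi>0$, let $Y_i$ be a Pareto variable with index $1/(1-\gamma)$ and mean $T_i/\xi$, with $Y_i=0$ if $T_i=0$. Its minimum value is $\gamma\,\E[Y_i]$, and $p\Pr[Y_i\ge p]\le\gamma\,\E[Y_i\bone_{Y_i\ge p}]$ for every $p\ge0$. By Lemma~\ref{lem:one}, every nondecreasing $y:\R_+\to[0,1]$ satisfies
\begin{equation}
\label{eq:pareto}
\E[\pay_y(Y_i)]\le\gamma\,\E[Y_iy(Y_i)].
\end{equation}
Draw $v\sim\calD$ and, independently for each $i$, replace $v_i$ by $Y_i$ with probability $\xi$. The $O(\xi)$ terms below are uniform over mechanisms and over $\kappa$.

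The event that nothing is replaced contributes $\Pi_\kappa(\calD)+O(\xi)$ to the profit. The complementary event contributes at most $\sum_iT_i+O(\xi)$ to $\E|v|$. This gives \eqref{eq:caplow} with error $O(\xi)$.

For \eqref{eq:capup}, the event that two or more values are replaced contributes $O(\xi)$ to $\E|v|$, and hence to the profit. Suppose that only $v_i$ is replaced. Fix $v_{-i}$ and put $y(t)=x_i(t,v_{-i})$. Since $u(t,v_{-i})\ge\int_0^ty$,
\[
P(t,v_{-i})\le\pay_y(t)+|v_{-i}|.
\]
The type $(t,v_{-i})$ can choose the outcome of any type $z$ with $|z|\le L$, and such an outcome has price at most $L$. Therefore
\[
t\,y(t)\ge u(t,v_{-i})-|v_{-i}|\ge\bar x_it-L-|v_{-i}|.
\]
By \eqref{eq:pareto}, the conditional profit at $\kappa_0$ is at most
\[
|v_{-i}|-(\kappa_0-\gamma)\E[Y_iy(Y_i)]\le-(\kappa_0-\gamma)\bar x_iT_i/\xi+L+2|v_{-i}|.
\]
This case has probability $\xi(1-\xi)^{n-1}$. Summing over $i$ gives \eqref{eq:capup} with error $\delta/3+O(\xi)$.

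Fix $\xi$ so that the $O(\xi)$ terms are at most $\delta/3$. Finally, cap every value at a common level $H$. This changes the profit of any mechanism by at most $2\,\E[|v|\bone_{\max_iv_i>H}]$, which is at most $\delta/3$ for large $H$.
\end{proof}

\subsection{An instance on which every bounded menu fails}
\label{subsec:instance}

\begin{theorem}
\label{thm:lower}
For every $\kappa\in(0,1)$, every integer $M\ge1$, and every $\eps>0$, there are two independent goods with values in $[0,1]$ and costs $c_i(t)=\kappa t$ such that $\OPT(c)>0$ and every mechanism of size at most $M$ has profit at most $\eps\,\OPT(c)$.
\end{theorem}
\begin{proof}
We first build an instance $\calD$ on which bounded menus are slightly suboptimal, and then amplify the gap with Lemma~\ref{lem:capacity}.

\emph{The instance.} Let $\lambda=1-\kappa$ and $b=1+1/\lambda>2$, and define
\[
\beta(t)=\Big(b-\frac{t^2}{4b}\Big)^+.
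\]
Let $v_2$ be exponential with mean $1$. Let $v_1$ have a density $f$ proportional to
\[
\begin{cases}e^{-t^2/(8b)},&0\le t\le2b,\\ e^{-b/2}\,(t/2b)^{-b},&t>2b.\end{cases}
\]
This density is continuous and has a finite mean, and it satisfies $(tf(t))'=(\beta(t)-1/\lambda)f(t)$.

For any mechanism, $x=\nabla u$ almost everywhere, and $\Pi_\kappa(\calD)=\lambda\E[v\cdot x]-\E[u]$. Integrating by parts in $v_1$ gives
\[
\E[v_1x_1]=\E[(1/\lambda-\beta(v_1))\,u].
\]
The boundary terms vanish because $u$ grows at most linearly and $b>2$. Since $v_2$ is exponential, we also have $\E[u\mid v_1]=u(v_1,0)+\E[x_2\mid v_1]$. Together, these identities give
\begin{equation}
\label{eq:identity}
\Pi_\kappa(\calD)=\lambda\,\E\big[(v_2-\beta(v_1))\,x_2(v)\big]-\lambda\,\E\big[\beta(v_1)\,u(v_1,0)\big].
\end{equation}

\emph{An optimal mechanism.} For each $s\in[0,2b]$, offer the allocation $(s/2b,\,1)$ at price $b+s^2/(4b)$. The buyer's best offer is $s=\min\{v_1,2b\}$. It gives him utility $v_2-\beta(v_1)$ if $v_1\le2b$, and $v_1+v_2-2b>0$ otherwise. Hence $x_2=\bone_{v_2\ge\beta(v_1)}$, and $u(v_1,0)=0$ whenever $\beta(v_1)>0$. By \eqref{eq:identity}, this mechanism earns
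\[
G=\lambda\,\E\big[(v_2-\beta(v_1))^+\big].
\]

\emph{Bounded menus.} Choose $2M^2+1$ points on the parabolic arc $\{(t,\beta(t)):0<t<2b\}$. No three of them are collinear. We can therefore choose discs centered at these points, inside the open positive quadrant, so small that no line meets three of them. Let $\Delta$ be the minimum, over these discs $O$ and both signs, of
\[
\lambda\,\E\big[(v_2-\beta(v_1))^\pm\,\bone_{v\in O}\big].
\]
Then $0<\Delta\le G$. Fix $\delta>0$, and take $L$ so large that the discs lie in $\{|v|\le L\}$ and $\E[v_2\bone_{|v|>L}]\le\delta$.

Consider a mechanism of size at most $M$, and define $\bar x_2$ as in Lemma~\ref{lem:capacity}. The types that are indifferent between two distinct outcomes lie on at most $M^2$ lines. These lines miss some disc $O$, so $x_2$ equals a constant $q\in[0,\bar x_2]$ on $O$. At every $v$,
\[
(v_2-\beta(v_1))\,x_2(v)\le\bar x_2\,(v_2-\beta(v_1))^++v_2\bone_{|v|>L}.
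\]
On $O$, the right side exceeds the left side by
\[
(\bar x_2-q)(v_2-\beta(v_1))^++q\,(v_2-\beta(v_1))^-.
\]
The last term of \eqref{eq:identity} can only lower the profit, so
\begin{equation}
\label{eq:gap}
\Pi_\kappa(\calD)\le\bar x_2\,(G-\Delta)+\delta.
\end{equation}

\emph{Amplification.} Apply Lemma~\ref{lem:capacity} with $\kappa_0=\kappa$, $T_1=0$, and $T_2=(G-\Delta)/\kappa$. By \eqref{eq:capup} and \eqref{eq:gap}, every mechanism of size at most $M$ earns at most $2\delta$ on $\calD'$. By \eqref{eq:caplow}, the mechanism that earns $G$ on $\calD$ earns at least $\Delta-\delta$ on $\calD'$. As $\Delta$ does not depend on $\delta$, we can choose $\delta$ with $2\delta\le\eps(\Delta-\delta)$. Rescaling both values by a common factor puts them in $[0,1]$.
\end{proof}

Deterministic mechanisms for two goods have size at most $4$, so the theorem covers all of them. Applying it with $M^4$ in place of $M$ and using Proposition~\ref{prop:twosided} gives the corresponding statement for market makers.

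\begin{corollary}
Theorem~\ref{thm:lower} also holds for symmetric two-sided markets with values in $[-1,1]$. In particular, for every $\kappa\in(0,1)$, separate bid-ask spreads guarantee no positive fraction of the optimal profit from two independent assets.
\end{corollary}

\subsection{A constant-factor reduction is necessary}

We finish by making the example of Section~\ref{subsec:overview} precise.

\begin{proposition}
\label{prop:slack}
For every $\rho\in[1,13/12)$ there is a $\kappa\in(0,1)$ with the following property. For every $\eps>0$, there are two independent, identically distributed goods with costs $c_i(t)=\kappa t$ such that $\OPT(c)>0$ and
\[
\max\{\Sep(c/\rho),\Lot(c/\rho)\}\le\eps\,\OPT(c).
\]
\end{proposition}
\begin{proof}
Let $\calD$ be uniform on $\{0,1,2\}^2$, and let $L=4$. We claim that separate prices and single lotteries have revenue at most $\frac23(\bar x_1+\bar x_2)$ on $\calD$. For separate prices, each good that sells at all earns at most $2/3$. For a lottery that sells, we may assume by symmetry and scaling that it is $(1,t)$ with $t\in[0,1]$. The nine values of this lottery, in decreasing order, are
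\[
2+2t,\quad 2+t,\quad \max\{2,1+2t\},\quad \min\{2,1+2t\},\quad 1+t,\quad \max\{1,2t\},\quad \min\{1,2t\},\quad t,\quad 0.
\]
For each $j$, the $j$th value is at most $6(1+t)/j$. So the revenue is at most $\frac23(1+t)$, as claimed.

Choose $\kappa>0$ with $\Delta=13/9-2\kappa-4\rho/3>0$. Apply Lemma~\ref{lem:capacity} with $\kappa_0=\kappa/\rho$ and $T_1=T_2=2/(3\kappa_0)$. By \eqref{eq:capup} and the claim, $\Sep(c/\rho)$ and $\Lot(c/\rho)$ are at most $\delta$ on $\calD'$.

Now offer either good at price $2$ and both at price $3$, with ties broken toward the higher payment. On $\calD$ this menu has revenue $13/9$ and cost at most $2\kappa$. By \eqref{eq:caplow}, $\OPT(c)\ge\Delta-\delta$ on $\calD'$. Taking $\delta$ small completes the proof.
\end{proof}

\section{Conclusion and open questions}

Under adverse selection, independence alone does not make simple mechanisms approximately optimal. A heavy tail can cancel all of the profit that a bounded menu earns, and leave only the margin that a more elaborate menu adds. Simple mechanisms can nevertheless match a constant fraction of the optimal profit once their costs are reduced by a constant factor.

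Several questions remain. The smallest cost reduction that suffices for separate prices and single lotteries lies between $13/12$ and $25$, and we do not know its value. Our positive result assumes that costs never exceed values, and it covers two-sided markets only when they are symmetric. It would be useful to remove these restrictions and to allow several buyers. Finally, when $\kappa$ is close to $1$, dividing the costs by a constant is a large concession. In that regime one could ask whether it suffices to multiply the gains from trade $(1-\kappa)v_i$ by a constant.

\begin{thebibliography}{99}

\bibitem{akerlof}
G.~A. Akerlof. The market for ``lemons'': Quality uncertainty and the market mechanism. \emph{Quarterly Journal of Economics}, 1970.

\bibitem{bgn}
M.~Babaioff, Y.~A. Gonczarowski, and N.~Nisan. The menu-size complexity of revenue approximation. In \emph{STOC}, 2017.

\bibitem{bilw}
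M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014. arXiv:1405.6146.

\bibitem{bckw}
P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg. Pricing lotteries. \emph{Journal of Economic Theory}, 2015.

\bibitem{cdw}
Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

\bibitem{caizhao}
Y.~Cai and M.~Zhao. Simple mechanisms for profit maximization in multi-item auctions. In \emph{EC}, 2019. arXiv:1906.09305.

\bibitem{chawlamiller}
S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016.

\bibitem{cfp}
M.~J. Curry, Z.~Fan, and D.~C. Parkes. Optimal automated market makers: Differentiable economics and strong duality. arXiv:2402.09129, 2024.

\bibitem{ddt}
C.~Daskalakis, A.~Deckelbaum, and C.~Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica}, 2017.

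\bibitem{hn17}
S.~Hart and N.~Nisan. Approximate revenue maximization with multiple items. \emph{Journal of Economic Theory}, 2017.

\bibitem{hn19}
S.~Hart and N.~Nisan. Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory}, 2019.

\bibitem{hendren}
N.~Hendren. Private information and insurance rejections. \emph{Econometrica}, 2013.

\bibitem{kp}
B.~Kalyanasundaram and K.~Pruhs. Speed is as powerful as clairvoyance. \emph{Journal of the ACM}, 2000.

\bibitem{liyao}
X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences}, 2013.

\bibitem{msl}
W.~Ma and D.~Simchi-Levi. Reaping the benefits of bundling under high production costs. In \emph{AISTATS}, 2021.

\bibitem{mmr}
J.~Milionis, C.~C. Moallemi, and T.~Roughgarden. A Myersonian framework for optimal liquidity provision in automated market makers. In \emph{ITCS}, 2024.

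\bibitem{myerson}
R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.

\bibitem{samuelson}
W.~Samuelson. Bargaining under asymmetric information. \emph{Econometrica}, 1984.

\end{thebibliography}

\end{document}
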